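# Moving cuts: a short proof of the Nagy–Némethi theorems on Abel maps of surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Némethi proved that the resolution graph of a normal surface singularity determines both whether an Abel map is dominant and the cohomology of a generic line bundle. Their proof counts dimensions on the space of effective Cartier divisors of a non-reduced curve. We give a proof that does not use this space. Its one geometric step moves a divisor slightly and observes that linearly independent vectors stay independent. We also give a direct proof of their theorem on the stable image of the Abel map, with an explicit threshold.

## 1. Statements and background

We use the setting of [NN]. Let $\widetilde X$ be a good resolution of a complex normal surface singularity whose link is a rational homology sphere. The exceptional curve $E=\bigcup_v E_v$ is then a tree of smooth rational curves. Put $\chi(x)=-(x,x+K_{\widetilde X})/2$.

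Fix an integral cycle $Z>0$ supported on $E$ and a class $l'\in H^2(\widetilde X,\mathbb Z)$. The letter $l$ always denotes an integral cycle. Let $\operatorname{Pic}^{l'}(Z)$ be the set of line bundles on $Z$ having degree $d_v=(l',E_v)$ on each component $E_v$ of $Z$. By the exponential sequence, it is an affine space under $H^1(\mathcal O_Z)$.

A section of a line bundle on $Z$ is *regular* if it does not vanish identically on any component $E_v$ of $Z$. Equivalently, it is locally a non-zero-divisor, so it defines an effective Cartier divisor, possibly empty. The image of the Abel map $c^{l'}:D\mapsto\mathcal O_Z(D)$ is therefore

$$W^{l'}=\{L\in\operatorname{Pic}^{l'}(Z): L\text{ has a regular section}\}.$$

The map $c^{l'}$ is *dominant* if $W^{l'}$ is Zariski dense. Set

$$q(l)=\chi(-l'+l)-\chi(-l')=\chi(l)+(l',l),\qquad \mu=-\min_{0\le l\le Z}q(l).$$

These numbers depend only on the resolution graph, $Z$ and $l'$. The main theorem of [NN] is the dominance criterion together with the formula for generic cohomology.

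**Theorem A** ([NN, Theorems 4.1.1 and 5.3.1]). *There is a dense Zariski open set $U\subset\operatorname{Pic}^{l'}(Z)$ with the following properties.*

1. *Every $L\in\operatorname{Pic}^{l'}(Z)$ satisfies $h^1(L)\ge\mu$, with equality for $L\in U$.*
2. *If $q(l)>0$ for all $0<l\le Z$, then $U\subset W^{l'}$, and $h^1(L)=0$ for $L\in U$.*
3. *Otherwise, $h^1(L)>\mu$ for every $L\in W^{l'}$, so $U\cap W^{l'}=\emptyset$.*

*Hence the following are equivalent: $c^{l'}$ is dominant; a generic bundle has a regular section; $\chi(-l')<\chi(-l'+l)$ for all $0<l\le Z$.*

The corresponding statements for $h^0$ are equivalent to these by Riemann–Roch.

The other principal theorem of [NN] concerns multiples of $l'$. For a cycle $Y=\sum m_wE_w$, let $b_v(Y)$ be the sum of the $m_w$ over the neighbours $w$ of $v$ in the graph. Suppose that all $d_v\ge0$. Let $B$ be the part of $Z$ supported on the components with $d_v=0$, and put

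$$V=\ker\big(H^1(\mathcal O_Z)\to H^1(\mathcal O_B)\big).$$

Sheaves on the zero cycle are understood to be zero.

**Theorem B** ([NN, Theorem 6.1.9], with an explicit threshold). *Let $n\ge1$ satisfy $nd_v\ge b_v(Z)$ whenever $d_v>0$.*

1. *The image $W^{nl'}$ equals $\{L\in\operatorname{Pic}^{nl'}(Z):L|_B\cong\mathcal O_B\}$. It is an affine subspace with direction space $V$. The affine hull of $W^{l'}$ also has direction space $V$.*
2. *Every $L\in W^{nl'}$ is globally generated, and $h^1(L)=h^1(\mathcal O_B)=h^1(\mathcal O_Z)-\dim V$.*
3. *Every nonempty fibre of $c^{nl'}$ has dimension $n(l',Z)-\dim V$.*

### Previous work

The proof of Theorem A in [NN] has four stages.

- It obtains the space $\operatorname{ECa}^{l'}(Z)$ of effective Cartier divisors from Grothendieck's representability theorem.
- It constructs charts, treating smooth points and nodes of $E$ separately, to show that this space is smooth and irreducible of dimension $(l',Z)$ (Theorem 3.1.10 there).
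- It describes the fibres of the Abel map as quotients by a free proper action (Lemma 3.1.7 there).
- It compares dimensions and removes fixed components.

Later papers quote these results [NN2, NNO] or extend the same machinery to a relative setting [N]. I know of no other proof for arbitrary cycles. For reduced nodal curves there are related criteria, due to Beauville in degree $g-1$ [B, Lemma 2.1] and to Christ in degree $g$ [C, Theorem 1.3].

The proof of Theorem B in [NN] uses sums of tangent spaces, the open mapping theorem, a stratification of products of divisor spaces, and Grauert–Riemenschneider vanishing. It states no threshold for $n$. A topological bound for the stabilization of the *dimension* of $W^{nl'}$ appears in [NNO, Theorem C].

### What is new

The theorems are due to Nagy and Némethi. The contribution here is their proofs and the threshold in Theorem B, which is not claimed to be optimal.

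For Theorem A, the divisor space, its charts, its fibres and the dimension count are all replaced by Lemma 2, which is finite-dimensional linear algebra. All assertions are then read from a single identity, (2) below. For Theorem B, we identify the image outright instead of estimating dimensions. No result of [NN] is used.

Two ideas are retained from [NN]: removing fixed components, and restricting to $B$. Families of cuts also occur in [NN, §7], where they are used to write the Abel map in coordinates. Lemma 2 is an elementary relative of the classical tangent-space argument of Brill–Noether theory and generic vanishing [ACGH, Chapter IV; GL].

## 2. Preliminaries

For a line bundle $L$ on $Z$ and $0\le l\le Z$, put

$$L_l=\ker(L\to L|_l)=L(-l)|_{Z-l}.$$

This is a line bundle on $Z-l$, with $L_0=L$ and $L_Z=0$. If $l+E_v\le Z$, then

$$L_l/L_{l+E_v}\cong\mathcal O_{\mathbb P^1}\big(\deg L|_{E_v}-(l,E_v)\big).\tag{1}$$

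For $L\in\operatorname{Pic}^{l'}(Z)$, Riemann–Roch says that $L|_l$ has Euler characteristic $q(l)$. Additivity of Euler characteristics gives

$$h^1(L)+q(l)=\big[h^0(L)-h^0(L_l)\big]+h^1(L_l).\tag{2}$$

Both terms on the right are nonnegative.

**Lemma 1.** *Let $M$ be a line bundle on a cycle $Y>0$. If $\deg M|_{E_v}\ge b_v(Y)$ for every component $E_v$ of $Y$, then $M$ is globally generated and $H^1(M)=0$.*

*Proof.* Since $E_v^2<0$, we have $(l,E_v)\le b_v(Y)$ for $0\le l\le Y$. By (1), applied on $Y$, the sheaf $M$ is an iterated extension of sheaves $\mathcal O_{\mathbb P^1}(a)$ with $a\ge0$. Being globally generated with vanishing $H^1$ is preserved by extensions. ∎

**The open set $U$.** We use the semicontinuity theorem [H, III.12.8]: in a flat algebraic family of coherent sheaves on a projective scheme, $h^0$ is upper semicontinuous.

The required family is explicit. The curve $Z$ is projective and $H^1(\mathcal O_{Z_{\rm red}})=0$, so a basis of $H^1(\mathcal O_Z)$ is represented by algebraic Čech cocycles $\xi_j$ with nilpotent entries. The cocycle $\exp(\sum t_j\xi_j)$ is then polynomial in $t$. Twisting one bundle by it parametrizes $\operatorname{Pic}^{l'}(Z)$.

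Thus each of the finitely many functions $L\mapsto h^0(L_l)$ attains its minimum on a nonempty Zariski open subset of this affine space. Define $U$ to be the intersection of these subsets.

**Cuts.** A *cut* is a germ of a smooth curve in $\widetilde X$ meeting $E$ transversally at a smooth point of $E$. It defines an effective Cartier divisor on every cycle, compatibly with restriction to smaller cycles. This divisor has degree one on the component that the cut meets, and degree zero on the others.

## 3. Proof of Theorem A

**Lemma 2** (moving cuts). *Let $M$ be a line bundle on a cycle $Y>0$. Suppose that $M$ has a regular section $s$ and that $H^1(M)\neq0$. Then there are sums of cuts $D$ and $D'$, having the same degree on every $E_v$, such that*

$$h^0\big(M(D-D')\big)<h^0(M).$$

*Proof.* Choose distinct points $p_i$ of $Y$ at which $E$ is smooth and $s$ does not vanish. At each $p_i$ choose local coordinates $(x,y)$ on $\widetilde X$ in which $Y=\{x^{m_i}=0\}$. Let $D$ be the sum of the cuts $\{y=0\}$. Since $s$ is regular, we may take as many points as we like on each component of $Y$. By Lemma 1 we can therefore arrange that $H^1(M(D))=0$.

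Near $p_i$, the bundle $M(D)$ is generated by $s/y$. Write each $\sigma\in H^0(M(D))$ there as $\sigma_i(x,y)\cdot s/y$. Consider the finite-dimensional vector space

$$R=\bigoplus_i\mathbb C[x]/(x^{m_i}),$$

whose elements we represent by tuples $\varphi=(\varphi_i)$ of polynomials with $\deg\varphi_i<m_i$. For small $\varphi$, let $D_\varphi$ be the sum of the cuts $\{y=\varphi_i(x)\}$. Restriction to $D_\varphi$ is the linear map

$$e_\varphi:H^0(M(D))\longrightarrow R,\qquad \sigma\longmapsto\big(\sigma_i(x,\varphi_i(x))\big)_i.$$

It depends continuously on $\varphi$, and its kernel is $H^0(M(D-D_\varphi))$. Since $s=y\cdot(s/y)$, we have

$$e_\varphi(s)=\varphi.\tag{3}$$

The sequence $0\to M\to M(D)\to M(D)|_D\to0$ gives $\operatorname{coker}e_0\cong H^1(M)\ne0$. Choose $\varphi\in R$ outside the image of $e_0$. Choose also sections $\sigma^1,\dots,\sigma^r$ that $e_0$ maps to a basis of its image. The $r+1$ vectors

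$$e_{t\varphi}(\sigma^1),\ \dots,\ e_{t\varphi}(\sigma^r),\ \varphi$$

are linearly independent at $t=0$, hence for all small $t$. For $t\ne0$ they all lie in the image of $e_{t\varphi}$, because $\varphi=e_{t\varphi}(s/t)$ by (3).

So for small $t\neq 0$, the map $e_{t\varphi}$ has larger rank than $e_0$, and its kernel has smaller dimension. Take $D'=D_{t\varphi}$. ∎

*Proof of Theorem A.* By (2), every $L$ satisfies $h^1(L)\ge -q(l)$ for all $0\le l\le Z$. Thus $h^1(L)\ge\mu$.

Let $L\in U$, and choose a maximal cycle $0\le f\le Z$ with $H^0(L_f)=H^0(L)$. We claim that $H^1(L_f)=0$. This is clear if $f=Z$.

If $f<Z$, then $H^0(L_{f+E_v})$ is a proper subspace of $H^0(L_f)$ for each component $E_v$ of $Z-f$. A section outside these finitely many subspaces is a regular section of $L_f$ on $Z-f$. If $H^1(L_f)$ were nonzero, Lemma 2 would give a bundle $N=L(D-D')\in\operatorname{Pic}^{l'}(Z)$ with $h^0(N_f)<h^0(L_f)$. This contradicts the definition of $U$ and proves the claim.

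Identity (2) for $l=f$ now gives $h^1(L)=-q(f)\le\mu$. This proves part 1.

Under the hypothesis of part 2, the inequality $q(f)=-h^1(L)\le0$ forces $f=0$. Hence $L=L_f$ has a regular section and $h^1(L)=0$.

In the case of part 3, the minimum of $q$ is attained at some $l>0$, since $q(0)=0$. If a bundle $L\in\operatorname{Pic}^{l'}(Z)$ has $h^1(L)=\mu$, then (2) for this $l$ gives $H^0(L)=H^0(L_l)$. Every section of $L$ then vanishes on $l$, so $L\notin W^{l'}$. ∎

## 4. Proof of Theorem B

Let $L\in\operatorname{Pic}^{nl'}(Z)$. On each component $E_v$ of $Z-B$, the bundle $L_B$ has degree

$$nd_v-b_v(B)\ge b_v(Z-B).$$

By Lemma 1, $L_B$ is globally generated and $H^1(L_B)=0$. From

$$0\to L_B\to L\to L|_B\to0$$

we conclude:

$$h^1(L)=h^1(L|_B),\quad\text{and $L$ is globally generated if $L|_B$ is.}\tag{4}$$

We show that the following conditions on $L$ are equivalent:

- (a) $L$ has a regular section;
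- (b) $L|_B\cong\mathcal O_B$;
- (c) $L$ is globally generated;
- (d) $L$ is a tensor product of $n$ elements of $W^{l'}$.

*(a) ⇒ (b).* A regular section has no zeros on a component of degree zero, so it trivializes $L|_B$.

*(b) ⇒ (c).* This follows from (4).

*(c) ⇒ (d).* By Bertini's theorem, a general member of a base-point-free linear system on a smooth complex curve is reduced [H, III.10.9]. So a general section of $L$ is nonzero at the nodes of $E$ lying on $Z$, and has $nd_v$ simple zeros on each component $E_v$. At each zero, a local lift of the section to $\widetilde X$ defines a cut. Divide these cuts into $n$ groups, each containing $d_v$ cuts on $E_v$ for every $v$. Each group defines an element of $W^{l'}$, and the product of these elements is $L$.

*(d) ⇒ (a).* A product of regular sections is regular.

**Part 1.** The set $W^{nl'}$ is nonempty, since it contains the bundle of a suitable sum of cuts. By (a) ⇔ (b), it is a fibre of the restriction map to $B$, hence a coset of $V$.

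Let $V'$ be the direction space of the affine hull of $W^{l'}$. The argument for (a) ⇒ (b) shows that the elements of $W^{l'}$ are trivial on $B$, so $V'\subset V$. By (d), the set $W^{nl'}$ lies in a coset of $V'$, so $V\subset V'$.

**Part 2.** This follows from (b), (c), (4) and the surjectivity of $H^1(\mathcal O_Z)\to H^1(\mathcal O_B)$.

**Part 3.** Let $L\in W^{nl'}$. Its regular sections form a nonempty open subset of $H^0(L)$, which the morphism $s\mapsto\operatorname{div}(s)$ maps onto $(c^{nl'})^{-1}(L)$. Two regular sections have the same divisor exactly when they differ by a unit of $H^0(\mathcal O_Z)$, and this unit is unique. The units form an open subset of $H^0(\mathcal O_Z)$. By Riemann–Roch and part 2, the fibre therefore has dimension

$$h^0(L)-h^0(\mathcal O_Z)=n(l',Z)+h^1(L)-h^1(\mathcal O_Z)=n(l',Z)-\dim V.\qquad∎$$

For $Z\gg0$, the theorem on formal functions turns part 2 into the additivity formula included in [NN, Theorem 6.1.9]:

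$$\dim V=p_g(X,o)-\sum_j p_g(X_j,o_j).$$

Here $(X,o)$ is the original singularity, and the $(X_j,o_j)$ are obtained by contracting the connected components of $\bigcup_{d_v=0}E_v$. In particular, $V=H^1(\mathcal O_Z)$ exactly when all the $(X_j,o_j)$ are rational.
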